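\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\mC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\underline d}
\newcommand{\ud}{\overline d}
\newcommand{\umid}{\overline{\mathrm{mid}}}
\newcommand{\idimr}{\mathrm{idimr}}
\newcommand{\lidimr}{\underline{\mathrm{idimr}}}
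\newcommand{\mlaldim}{\underline{\mathrm{mdim}}_{AL}}
\newcommand{\cdim}{\mathrm{mdim}_{\mathrm{cond}}}
\newcommand{\uldr}{\overline{\mathrm{ldimr}}}
\newcommand{\lldr}{\underline{\mathrm{ldimr}}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The threshold of compressed sensing]{The threshold of compressed sensing for general stochastic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gutman and \'Spiewak proved that a $\psi^*$-mixing process with finite variance and local dimension regular marginals cannot be recovered almost losslessly from Gaussian measurements taken at a rate below its mean information dimension. We determine the exact threshold for every real-valued process whose integer parts have entropy growing at most linearly. It is given by a new quantity, the local dimension rate. We evaluate this quantity for all stationary Gaussian processes, and for all ergodic processes whose past and future are asymptotically nonsingular. The second class contains the $\beta$-mixing processes. In it the threshold is the mean average local dimension, with exact recovery above and a strong converse below, and without regularity or variance assumptions. Examples show that $\beta$-mixing cannot be replaced by $\alpha$- or $\rho$-mixing, and that an ergodic process with bounded marginal densities and information dimension rate $1$ can have threshold $0$.
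\end{abstract}

\maketitle

\section{Introduction}

\subsection{Measurement rates for stochastic processes}

\textit{Compressed sensing} began with the discovery by Cand\`es, Romberg and Tao \cite{CRT} and by Donoho \cite{Donoho} that a sparse vector can be reconstructed from a small number of random linear measurements. If sparsity is replaced by a probabilistic model $\X=(X_i)_{i=1}^\infty$ of the source, one expects the number of measurements needed per sample to be a dimension of $\X$. Write $X^n=(X_1,\dots,X_n)$, let $\mu_n$ be its distribution, and put $[X^n]_k=\lfloor kX^n\rfloor/k$. For stationary $\X$, two candidates are the \textbf{upper mean information dimension} of Jalali and Poor \cite{JP} and the \textbf{lower information dimension rate} of Geiger and Koch \cite{GK}:
\[
\umid(\X)=\lim_{n\to\infty}\limsup_{k\to\infty}\frac{H([X^n]_k)}{n\log k},\qquad
\lidimr(\X)=\liminf_{k\to\infty}\lim_{n\to\infty}\frac{H([X^n]_k)}{n\log k}.
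\]
Here $H$ is the Shannon entropy and logarithms are to base $2$. A third candidate is the \textit{mean average local dimension} $\mlaldim(\X)$ of \cite{GS}, recalled in Section~\ref{sec:prelim}. We work in the framework of \cite{JP,GS}.

\medskip
\textbf{Fundamental Problem -- Threshold.}
\begin{itemize}
\item[--] Let $A_n\in\R^{m_n\times n}$, $1\le m_n\le n$, be random matrices independent of $\X$ (the \textbf{compressors}).
\item[--] Given Borel maps $F_n:\R^{m_n}\times\R^{m_n\times n}\to\R^n$ (the \textbf{decompressors}), set $\hat X^n=F_n(A_nX^n,A_n)$.
\item[--] For which rates $m_n/n$ can the $F_n$ be chosen to give \textbf{almost lossless recovery}, that is,
\[
\frac1{\sqrt n}\|X^n-\hat X^n\|_2\longrightarrow0\quad\text{in probability?}
\]
\end{itemize}

Throughout the paper the compressors are \textit{admissible} in the sense of Definition~\ref{def:adm}. This covers i.i.d.\ $N(0,1)$ entries and, more generally, i.i.d.\ centered subgaussian entries with a bounded density.

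For Gaussian compressors, Jalali and Poor \cite{JP} achieved every rate above $\umid(\X)$ for $\psi^*$-mixing sources. Gutman and \'Spiewak \cite[Theorem 1.3]{GS} proved the converse: if $\X$ is stationary and $\psi^*$-mixing, has finite variance, and has local dimension regular marginals, then almost lossless recovery is impossible when $\liminf m_n/n<\umid(\X)$. Without regularity they obtained the lower bound $\mlaldim(\X)$, and asked whether it holds for general stationary processes \cite[Theorem 4.1]{GS}. As they point out, $\psi^*$-mixing is restrictive: it fails already for Gaussian autoregressions. Their bound for general sources, the correlation dimension rate, vanishes as soon as the marginals have atoms.

We solve the problem under the single assumption
\begin{equation}\label{eq:F}
H(\lfloor X^n\rfloor)=O(n).
\end{equation}
For a stationary process this means $H(\lfloor X_1\rfloor)<\infty$. It is then equivalent to $\umid(\X)<\infty$, and it holds whenever $\E\log(1+|X_1|)<\infty$; see \cite[Proposition 1]{WV}. Let $C_b(x)$ denote the half-open dyadic cube of side $2^{-b}$ containing $x$.

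\begin{defn}\label{def:ldr}
For $n,B\ge1$ consider the random variable
\[
D_{n,B}=\inf_{b\ge B}\frac{-\log\mu_n(C_b(X^n))}{nb}.
\]
The \textbf{upper and lower local dimension rates} of $\X$ are
\begin{align*}
\uldr(\X)&=\inf\Big\{\theta:\ \lim_{n\to\infty}\PP(D_{n,B}>\theta)=0\text{ for every }B\Big\},\\
\lldr(\X)&=\sup\Big\{\theta:\ \lim_{n\to\infty}\PP(D_{n,B}<\theta)=0\text{ for some }B\Big\}.
\end{align*}
\end{defn}

In $\umid$ and $\mlaldim$ the scale tends to zero before $n\to\infty$, and in $\lidimr$ it does so afterwards. In Definition~\ref{def:ldr} the scale may depend both on $n$ and on the sample. This freedom is exactly what a decompressor can exploit.

\begin{thm}[Main Theorem, part I --- The threshold for arbitrary processes]\label{thm:general}
Let $\X$ be a real-valued stochastic process satisfying \eqref{eq:F}.
\begin{enumerate}[(i)]
\item If $\liminf m_n/n>\uldr(\X)$, then almost lossless recovery is possible.
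\item If $\limsup m_n/n<\uldr(\X)$ or $\liminf m_n/n<\lldr(\X)$, then it is impossible.
\item If $\X$ is stationary and ergodic and $R<\lldr(\X)$, then there is $\delta>0$ such that, for all decompressors,
\begin{equation}\label{eq:strong}
\PP\Big(\frac1{\sqrt n}\|X^n-\hat X^n\|_2\le\delta\Big)\longrightarrow0\quad\text{as $n\to\infty$ along }\{n:m_n\le Rn\}.
\end{equation}
\end{enumerate}
\end{thm}

Thus the threshold is $\uldr(\X)$, whichever admissible compressors are used. We call \eqref{eq:strong} the \textbf{strong converse}. The second part of the main theorem evaluates the threshold under a condition which asks only for approximate absolute continuity, rather than approximate independence. Stationary processes are extended to all times in $\Z$, and $X_j^k=(X_j,\dots,X_k)$.

\begin{defn}\label{def:ans}
For $g\ge0$ and $N\ge1$, let $s(g,N)$ be the mass of the singular part of the law of $(X_{-\infty}^{-g},X_1^N)$ with respect to the product of the laws of $X_{-\infty}^{-g}$ and $X_1^N$. A stationary process is \textbf{asymptotically nonsingular} if $\inf_g\sup_Ns(g,N)=0$.
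\end{defn}

All $\psi^*$-mixing and all $\beta$-mixing processes have this property. In particular, so do stationary aperiodic Harris recurrent Markov chains \cite[Section 3]{Bradley}. So do many processes which are not mixing at all; see Lemma~\ref{lem:ans} and Example~\ref{ex:sparse}.

\begin{thm}[Main Theorem, part II --- Asymptotically nonsingular processes]\label{thm:main}
Let $\X$ be stationary and asymptotically nonsingular, with $H(\lfloor X_1\rfloor)<\infty$. Put $d=\mlaldim(\X)$.
\begin{enumerate}[(i)]
\item If $\liminf m_n/n<d$, then almost lossless recovery is impossible.
\item If $\X$ is ergodic, then $\lldr(\X)=\uldr(\X)=d$ and the strong converse \eqref{eq:strong} holds for every $R<d$. Moreover, if $\liminf m_n/n>d$, there are then decompressors with $\PP(\hat X^n=X^n)\to1$.
\item If the measures $\mu_n$ are local dimension regular, then $d=\umid(\X)$.
\end{enumerate}
\end{thm}

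Parts (i) and (iii) contain \cite[Theorems 1.3 and 4.1]{GS}. Part (ii) strengthens them even for i.i.d.\ sources: below $d$ the probability of success tends to zero, and the bound $\mlaldim(\X)$ is sharp without any regularity. The threshold in the non-ergodic case is given in Theorem~\ref{thm:smb}.

Band-limited Gaussian processes are determined by their past, so Theorem~\ref{thm:main} does not apply to them. Theorem~\ref{thm:general} does, and we compute the answer.

\begin{thm}\label{thm:gauss}
Let $\X$ be a stationary Gaussian process, and let $\varphi$ be the density of the absolutely continuous part of its spectral measure on $[0,1)$. Then
\[
\lldr(\X)=\uldr(\X)=\Leb\{\varphi>0\}.
\]
\end{thm}

By \cite{GK}, this number is the information dimension rate of $\X$. One might therefore guess that the information dimension rate is the threshold of every ergodic process with regular marginals. This is false. We write $\idimr(\X)$ for $\lidimr(\X)$ when the limit in $k$ exists.

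\begin{thm}\label{thm:examples}
For each of the following properties there is a stationary process $\X$ with values in $[0,1]$ which has that property, is a factor of an i.i.d.\ process (hence ergodic), and has a bounded density for every $\mu_n$ (hence $\umid(\X)=\mlaldim(\X)=1$).
\begin{enumerate}[(a)]
\item $\X$ is $\rho$-mixing at an exponential rate, and $\lldr(\X)=\uldr(\X)=3/4$.
\item $\idimr(\X)=1$ and $\uldr(\X)=0$.
\item $\lldr(\X)=0$ and $\uldr(\X)=1$.
\end{enumerate}
\end{thm}

By (a), the converse of \cite{GS} extends to neither $\rho$-mixing nor $\alpha$-mixing processes, although it extends to $\beta$-mixing ones. By (b), the question of \cite{GS} has a negative answer even if $\mlaldim$ is replaced by the least of the three candidates above. By (c), the two rates in Theorem~\ref{thm:general} have to be distinguished even for ergodic processes.

\subsection{Comparison with earlier work}

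Wu and Verd\'u \cite{WV} brought information dimension into analog compression, with exact recovery as the criterion. Rezagah, Jalali, Erkip and Poor \cite{REJP} achieved rates above the rate-distortion dimension, which equals the information dimension rate by \cite[Theorem 9]{GK}. Together with the Gaussian computation in \cite{GK}, their work already shows that band-limited processes can be recovered below $\umid(\X)$. The new part of Theorem~\ref{thm:gauss} is the converse, which holds for arbitrary Borel decompressors.

For noisy measurements, Jalal, Karmalkar, Dimakis and Price \cite{JKDP} bound the number of measurements for an arbitrary prior, from both sides, by approximate covering numbers at a fixed scale. Theorem~\ref{thm:examples}(b) shows that fixed scales do not suffice in the noiseless problem. Definition~\ref{def:ldr} combines the limits in probability of information-spectrum theory \cite{Han} with the order of limits in the mean Hausdorff dimension of Lindenstrauss and Tsukamoto \cite{LT}. See \cite{LPSS} for recent work on the latter invariant.

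It is also noted in \cite{GS} that the universal recovery theorem of \cite{JP} was not known for general ergodic processes. Theorem~\ref{thm:universal} gives one sequence of decompressors which works for every ergodic process with a logarithmic moment, at all rates above $\lidimr(\X)$. Recall that $\lidimr(\X)\le\umid(\X)$ by \cite[Theorem 14]{GK}. The closest earlier result is the family of universal decompressors built in \cite{REJP} from universal fixed-distortion codes.

\subsection{Sparse signals with dependent supports}

\begin{example}\label{ex:sparse}
Let $(S_t)$ be any stationary ergodic $\{0,1\}$-valued process, with $\PP(S_1=1)=p$. Independently, let $(V_t)$ be i.i.d.\ with a density and $H(\lfloor V_1\rfloor)<\infty$. Put $X_t=S_tV_t$. The conditional law of $X^N$ given the past is absolutely continuous with respect to $(\delta_0+\Leb)^{\otimes N}$, so $\X$ is asymptotically nonsingular by Lemma~\ref{lem:ans}. It is also ergodic. By \eqref{eq:ac} below, the local dimension of $\mu_N$ at $X^N$ is $S_1+\dots+S_N$ almost surely, so $d=p$. Hence exact recovery succeeds with probability tending to one at rates above $p$, and the strong converse holds at rates below $p$. The support may be periodic or have arbitrarily long memory. The i.i.d.\ case with uniform $V_t$ is considered in \cite[Example 1.4]{GS}.
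\end{example}

\subsection{The method and the plan of the paper}

Our converse, like that of \cite{GS}, restricts $\mu_n$ to a good set and averages over the matrix to produce an energy integral, following the method of \cite{JM}. We replace the disintegration of measures by Lusin's theorem and a count of collisions. This gives a non-asymptotic bound with no condition on the variance. For achievability we use a union bound over a codebook as in \cite{REJP}, but over all scales at once, as in the embedding theorem of \cite{BGS}. The step from Theorem~\ref{thm:general} to Theorem~\ref{thm:main} is a lower bound valid for every stationary process, in terms of the dimension of a block conditioned on the past (Theorem~\ref{thm:cond}). It rests on the observation that $O(n)$ bits of side information change $D_{n,B}$ only by $O(1/B)$.

Section~\ref{sec:prelim} collects definitions and elementary estimates. Sections~\ref{sec:converse} and~\ref{sec:ach} prove the two directions of Theorem~\ref{thm:general}. Theorems~\ref{thm:main} and~\ref{thm:gauss} are proved in Sections~\ref{sec:stat} and~\ref{sec:gauss}. Appendix~\ref{app:aux} contains auxiliary proofs and Appendix~\ref{app:ex} contains the examples.

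\section{Dimensions and compressors: definitions and basic estimates}\label{sec:prelim}

\subsection{Notation}

For $x\in\R^n$ put $|x|_n=\|x\|_2/\sqrt n$. The Euclidean operator norm of a matrix is $\|A\|$. For an integer $b\ge0$, let $\mC^n_b$ be the partition of $\R^n$ into half-open dyadic cubes of side $2^{-b}$. If $2^b\le k<2^{b+1}$, then each cell of either of the grids $2^{-b}\Z$ and $k^{-1}\Z$ meets at most three cells of the other. Hence
\begin{equation}\label{eq:grids}
\big|H([X^n]_k)-H([X^n]_{2^b})\big|\le2n,
\end{equation}
and the limits in $k$ defining $\umid$, $\lidimr$ and $\idimr$ may be taken along powers of $2$.

\subsection{Local dimensions}

For a finite Borel measure $\mu$ on $\R^n$, the \textbf{lower and upper local dimensions} $\ld(\mu,x)$ and $\ud(\mu,x)$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. The measure is \textbf{local dimension regular} if they agree $\mu$-a.e. We use the following standard facts; see \cite[Section 2.2 and Appendix I]{GS} for references. For $\mu$-a.e.\ $x$,
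\begin{equation}\label{eq:dyadic}
0\le\ld(\mu,x)=\liminf_{b\to\infty}\frac{-\log\mu(C_b(x))}{b}\le\limsup_{b\to\infty}\frac{-\log\mu(C_b(x))}{b}=\ud(\mu,x)\le n.
\end{equation}
If $\nu\ll\mu$ is a finite measure, then
\begin{equation}\label{eq:ac}
\ld(\nu,x)=\ld(\mu,x)\quad\text{and}\quad\ud(\nu,x)=\ud(\mu,x)\qquad\text{for $\nu$-a.e. }x.
\end{equation}
By \eqref{eq:dyadic}, as $B\to\infty$ the variables $D_{n,B}$ increase almost surely to
\[
D_{n,\infty}:=\ld(\mu_n,X^n)/n\in[0,1].
\]
In particular $0\le\lldr(\X)\le\uldr(\X)\le1$. The (lower) \textbf{mean average local dimension} of \cite{GS} is
\[
\mlaldim(\X)=\liminf_{n\to\infty}\E D_{n,\infty}.
\]

The next lemma is proved in \cite{GS} for processes of finite variance. Its proof, and those of Lemmas~\ref{lem:ans} and~\ref{lem:adm}, are in Appendix~\ref{app:aux}.

\begin{lem}\label{lem:reg}
If $\X$ is stationary, $H(\lfloor X_1\rfloor)<\infty$ and all $\mu_n$ are local dimension regular, then $\mlaldim(\X)=\umid(\X)$.
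\end{lem}

\subsection{Conditioning on the past}

\begin{defn}
Let $\X$ be stationary, and let $\kappa^{N,g}_z$ be a regular conditional distribution of $X^N$ given $X_{-\infty}^{-g}=z$. The \textbf{conditional mean dimension} of $\X$ is
\[
\cdim(\X)=\sup_{N\ge1,\ g\ge0}\ \frac1{N+g}\,\E\,\ld\Big(\kappa^{N,g}_{X_{-\infty}^{-g}},X^N\Big).
\]
\end{defn}

We recall three mixing coefficients of the pair $(X_{-\infty}^0,X_k^\infty)$ from \cite{Bradley}. The coefficient $\beta(k)$ is the total variation distance between its law and the product of its two marginals. The coefficient $\psi^*(k)$ is the supremum of the ratio of these two measures over measurable rectangles of positive product measure. The coefficient $\rho(k)$ is the maximal correlation between square integrable functions of the two components. The corresponding mixing conditions are $\beta(k)\to0$, $\psi^*(k)\to1$ and $\rho(k)\to0$. Each implies $\alpha$-mixing, and hence ergodicity.

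\begin{lem}\label{lem:ans}
A stationary process is asymptotically nonsingular in each of the following cases.
\begin{enumerate}[(a)]
\item It is $\beta$-mixing or $\psi^*$-mixing.
\item For some $g$, the mutual information $I(X_{-\infty}^{-g};X^N)$ is finite for all $N$.
\item For some $g$ and every $N$, there is a $\sigma$-finite measure $\lambda_N$ with $\kappa_z^{N,g}\ll\lambda_N$ for almost all $z$.
\end{enumerate}
\end{lem}

A condition of type (b) is used in \cite{GK} to compare $\umid$ with the information dimension rate.

\subsection{Admissible compressors}

\begin{defn}\label{def:adm}
Let $K\ge1$. A random matrix $A\in\R^{m\times n}$, $1\le m\le n$, is \textbf{$K$-spread} if
\begin{equation}\label{eq:spread}
\PP\big(\|Au\|_2\le t\sqrt n\,\|u\|_2\big)\le K^nt^m\qquad\text{for all }u\ne0,\ t>0.
\end{equation}
A sequence $(A_n)$ is \textbf{admissible} if, for some $K$, every $A_n$ is $K$-spread and
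\[
\eps_n:=\PP(\|A_n\|>K\sqrt n)+2^{-n}\longrightarrow0.
\]
\end{defn}

\begin{lem}\label{lem:adm}
If the entries of $A_n$ are i.i.d.\ with a fixed centered subgaussian law having a bounded density, then $(A_n)$ is admissible.
\end{lem}

\subsection{Change of measure}

Part (a) of the following lemma is a standard tool of information-spectrum theory. Part (b) is a form of the dyadic maximal inequality.

\begin{lem}\label{lem:change}
Let $Y$ be a random vector in $\R^n$ with law $\mu$, and let $\gamma>0$.
\begin{enumerate}[(a)]
\item If $q:\mC_b^n\to[0,1]$ has total mass at most $1$, then $\PP\big(\mu(C_b(Y))<\gamma\,q(C_b(Y))\big)\le\gamma$.
\item Let $W$ be a random variable taking at most $M$ values, and put $\nu_w(E)=\PP(Y\in E,\,W=w)$. With probability at least $1-M\gamma$,
\[
\mu(C_b(Y))\le\gamma^{-1}\nu_W(C_b(Y))\qquad\text{for all }b\ge0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
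For (a), sum $\mu(Q)$ over the cubes with $\mu(Q)<\gamma q(Q)$. For (b), fix $w$ and consider the cubes $Q\in\bigcup_{b\ge0}\mC_b^n$ with $\nu_w(Q)<\gamma\mu(Q)$. The maximal ones are disjoint and have the same union, so this union has $\nu_w$-measure at most $\gamma$. Now sum over $w$.
\end{proof}

Taking $q$ uniform on a finite nonempty family $\mathcal F\subset\mC_b^n$ and $\gamma=2^{-n}$, we obtain for $b\ge B$
\begin{equation}\label{eq:count}
\PP\Big(C_b(X^n)\in\mathcal F,\ \ D_{n,B}>\frac{\log\#\mathcal F}{nb}+\frac1b\Big)\le2^{-n}.
\end{equation}

\subsection{Volume and covering bounds}

A Euclidean ball of radius $r'$ in $\R^k$ is covered by at most $(1+2r'/r)^k$ balls of radius $r$. The function $\exp(n/2-\|y\|_2^2/(2r^2))$ is at least $1$ when $\|y\|_2\le r\sqrt n$, and integrating it gives
\begin{equation}\label{eq:vol}
\Leb_k\{y\in\R^k:\|y\|_2\le r\sqrt n\}\le e^{n/2}(2\pi r^2)^{k/2}.
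\end{equation}
The cubes of $\mC^n_b$ which meet a ball of radius $2^{-b}\sqrt n$ lie in the concentric ball of twice that radius. Since $8\pi e<81$, it follows from \eqref{eq:vol} that
\begin{equation}\label{eq:nine}
\text{a ball of radius $2^{-b}\sqrt n$ in $\R^n$ meets at most $9^n$ cubes of $\mC_b^n$.}
\end{equation}

\section{A converse for general sources in terms of the local dimension rate}\label{sec:converse}

\begin{thm}[Main Technical Theorem]\label{thm:tech}
For all $K\ge1$, $L>0$, $B\in\N$ and $\eta>0$ there is $\delta>0$ with the following property. Let $Y$ be a random vector in $\R^n$ with law $\mu$, let $A\in\R^{m\times n}$ be $K$-spread and independent of $Y$, and put
\[
G=\big\{x:\ \mu(C_0(x))\ge2^{-Ln}\ \text{ and }\ \mu(C_b(x))\le2^{-b(m+\eta n)}\text{ for all }b\ge B\big\}.
\]
Then every Borel map $F:\R^m\times\R^{m\times n}\to\R^n$ satisfies
\[
\PP\big(Y\in G,\ \|A\|\le K\sqrt n,\ |Y-F(AY,A)|_n\le\delta\big)\le2^{-n}.
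\]
\end{thm}

\begin{proof}
Choose $b_0\ge B$ such that
\begin{equation}\label{eq:b0}
\frac{90K^2\,2^{L-b_0\eta}}{1-2^{-\eta}}\le\frac14,
\end{equation}
and set $\delta=2^{-b_0}/3$ and $\nu=\mu|_G$.

For $b\ge B$, every cube of $\mC_b^n$ has $\nu$-measure at most $2^{-b(m+\eta n)}$. In particular $\nu$ has no atoms. Splitting into the shells $2^{-b-1}<|x-x'|_n\le2^{-b}$ and using \eqref{eq:nine}, we bound the truncated energy:
\begin{equation}\label{eq:energy}
\mathcal E:=\iint\limits_{|x-x'|_n\le3\delta}\frac{d\nu(x)\,d\nu(x')}{|x-x'|_n^{m}}
\le\sum_{b\ge b_0}2^{(b+1)m}\,9^n\,2^{-b(m+\eta n)}
\le\frac{18^n\,2^{-b_0\eta n}}{1-2^{-\eta}}.
\end{equation}

Fix for the moment a matrix $A$ with $\|A\|\le K\sqrt n$. Define
\begin{align*}
S_A&=\{x\in G:|x-F(Ax,A)|_n\le\delta\},\\
\Phi_t(A)&=\nu\otimes\nu\big\{(x,x'):|x-x'|_n\le3\delta,\ \|A(x-x')\|_2\le tn\big\}.
\end{align*}
We claim that, with $t$ running through $1,\frac12,\frac13,\dots$,
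\begin{equation}\label{eq:collision}
\nu(S_A)^2\le(5K2^L)^n\liminf_{t\to0}\,t^{-m}\Phi_t(A).
\end{equation}
The set $G$ lies in at most $2^{Ln}$ unit cubes, and $A$ maps each of them into a ball of radius $Kn$. Hence $A(G)$ is covered by disjoint Borel sets $P_i$ of diameter at most $tn$, whose number is at most
\[
2^{Ln}(1+4K/t)^m\le(5K2^L)^nt^{-m}.
\]
Let $\gamma>0$. Lusin's theorem, applied to the image of $\nu$ under $A$, gives a compact set $T\subset\R^m$ such that $\nu(A^{-1}(\R^m\setminus T))\le\gamma$ and $F(\cdot,A)|_T$ is continuous, hence uniformly continuous. Put $S'=S_A\cap A^{-1}T$. For all sufficiently small $t$, any $x,x'\in S'\cap A^{-1}P_i$ satisfy $|F(Ax,A)-F(Ax',A)|_n\le\delta$, and therefore $|x-x'|_n\le3\delta$. For such $t$, the Cauchy--Schwarz inequality gives
\[
\nu(S')^2\le(5K2^L)^nt^{-m}\sum_i\nu(S'\cap A^{-1}P_i)^2\le(5K2^L)^nt^{-m}\Phi_t(A).
\]
Letting $t\to0$ and then $\gamma\to0$ proves \eqref{eq:collision}.

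Now let $A$ be random. By \eqref{eq:spread}, $\PP(\|Au\|_2\le tn)\le K^n(t/|u|_n)^m$ for $u\ne0$. Fubini's theorem yields $t^{-m}\E\Phi_t(A)\le K^n\mathcal E$. Both sides of \eqref{eq:collision} are Borel functions of $A$, so Fatou's lemma, \eqref{eq:energy} and \eqref{eq:b0} give
\[
\E\big[\mathbf 1_{\{\|A\|\le K\sqrt n\}}\nu(S_A)^2\big]\le(5K^22^L)^n\mathcal E\le4^{-n}.
\]
The probability in the theorem equals $\E[\mathbf 1_{\{\|A\|\le K\sqrt n\}}\nu(S_A)]$, which is therefore at most $2^{-n}$.
\end{proof}

Applied to $Y=X^n$, the theorem shows that for $\delta=\delta(K,L,B,\eta)$ and all decompressors,
\begin{equation}\label{eq:conv}
\PP\big(|X^n-\hat X^n|_n\le\delta\big)\le\PP\Big(D_{n,B}<\frac{m_n}n+\eta\Big)+\PP\big(\mu_n(C_0(X^n))<2^{-Ln}\big)+\eps_n.
\end{equation}

\begin{cor}\label{cor:weak}
Assume \eqref{eq:F}. If $\limsup_n\PP(D_{n,B}\ge m_n/n+\eta)>0$ for some $B$ and $\eta>0$, then almost lossless recovery is impossible.
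\end{cor}

\begin{proof}
By Markov's inequality, the second term on the right of \eqref{eq:conv} is at most $H(\lfloor X^n\rfloor)/(Ln)=O(1/L)$. For large $L$ the right-hand side thus has lower limit less than $1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:general}(ii) and (iii)}]
If $\limsup m_n/n<R<R+\eta<\uldr(\X)$, then $\limsup_n\PP(D_{n,B}>R+\eta)>0$ for some $B$. If $\liminf m_n/n<R<R+\eta<\lldr(\X)$, then $\PP(D_{n,B}\ge R+\eta)\to1$ for some $B$. In both cases Corollary~\ref{cor:weak} applies, which proves (ii).

For (iii), choose $\eta>0$ and $B$ with $\PP(D_{n,B}<R+\eta)\to0$. Let $q$ be the mass function on $\mC_0^n\cong\Z^n$ of $n$ independent copies of $\lfloor X_1\rfloor$. By the ergodic theorem, $-\frac1n\log q(C_0(X^n))\to H(\lfloor X_1\rfloor)$ almost surely. Lemma~\ref{lem:change}(a) with $\gamma=2^{-n}$ shows that the second term on the right of \eqref{eq:conv} tends to zero for $L=H(\lfloor X_1\rfloor)+2$. Now \eqref{eq:conv} gives \eqref{eq:strong}.
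\end{proof}

\section{Achievability for general sources}\label{sec:ach}

\subsection{A multiscale decompressor}

Fix $b_K\ge1$ with $\sum_{b\ge b_K}K^22^{-\sqrt b}\le\frac12$.

\begin{prop}\label{prop:decoder}
Let $1\le m\le n$, and for each $b\ge b_K$ let $q_b:\mC_b^n\to[0,1]$ have total mass at most $1$. There is a Borel map $F$ such that, for every $K$-spread $A\in\R^{m\times n}$ and every $x\in\R^n$, the following holds with probability at least $1-\PP(\|A\|>K\sqrt n)-2^{-n}$. For all $b\ge b_K$,
\begin{equation}\label{eq:decoder}
\frac{-\log q_b(C_b(x))}{nb}\le\frac mn-\frac2{\sqrt b}\quad\Longrightarrow\quad|x-F(Ax,A)|_n\le2^{-\sqrt b}.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal L_b$ be the list, in a fixed order, of the centers of those $Q\in\mC_b^n$ with $-\log q_b(Q)\le bm-2n\sqrt b$. Then $\#\mathcal L_b\le2^{bm-2n\sqrt b}$. Given $(y,A)$ and $b\ge b_K$, call $c\in\mathcal L_b$ a \textit{candidate of level $b$} if $\|Ac-y\|_2\le Kn2^{-b}$. Let $c_b$ be the first candidate of level $b$, if there is one.

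If there is a highest level $b$ with a candidate, put $F(y,A)=c_b$. If infinitely many levels have candidates and the $c_b$ converge along these levels, let $F(y,A)$ be the limit. Otherwise put $F(y,A)=0$. The lists are finite, so $F$ is Borel.

Fix $x$ and let $y=Ax$. By \eqref{eq:spread} with $t=K2^{-b+\sqrt b}$, a point $c\in\mathcal L_b$ with $|c-x|_n>2^{-\sqrt b}$ is a candidate with probability at most $K^{2n}2^{-bm+n\sqrt b}$. The probability that this happens for some $b$ and $c$ is at most
\[
\sum_{b\ge b_K}\big(K^22^{-\sqrt b}\big)^n\le2^{-n}.
\]
Suppose that it does not happen, and that $\|A\|\le K\sqrt n$. Under the hypothesis of \eqref{eq:decoder}, the center of $C_b(x)$ is a candidate of level $b$. If there is a highest level $b'$ with a candidate, then $b'\ge b$ and $|x-F(y,A)|_n\le2^{-\sqrt{b'}}$. If there is none, then the candidates converge to $x$ and $F(y,A)=x$.
\end{proof}

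\begin{proof}[{\bf Proof of Theorem \ref{thm:general}(i)}]
Apply Proposition~\ref{prop:decoder} with $q_b(Q)=\mu_n(Q)$. Choose $\theta>\uldr(\X)$ and $\eta>0$ with $\theta+2\eta<\liminf m_n/n$. Let $B\ge b_K$ satisfy $2/\sqrt B\le\eta$. If $n$ is large and $D_{n,B}\le\theta$, then the hypothesis of \eqref{eq:decoder} holds at $x=X^n$ for some $b\ge B$. Hence
\[
\PP\big(|X^n-\hat X^n|_n>2^{-\sqrt B}\big)\le\PP(D_{n,B}>\theta)+\eps_n\longrightarrow0.
\]
The decompressors do not depend on $B$, which can be arbitrarily large.
\end{proof}

If $D_{n,\infty}<m_n/n$, the hypothesis of \eqref{eq:decoder} holds for infinitely many $b$. The same decompressors therefore satisfy
\begin{equation}\label{eq:exact}
\PP(\hat X^n=X^n)\ge\PP(D_{n,\infty}<m_n/n)-\eps_n.
\end{equation}
This bound is a version of the probabilistic embedding theorem of \cite{BGS}.

\subsection{Universal recovery of ergodic processes}

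\begin{thm}\label{thm:universal}
There are decompressors $F_n$, depending only on $n$, $m_n$ and $K$, which give almost lossless recovery of every stationary ergodic process with $\E\log(1+|X_1|)<\infty$ and $\lidimr(\X)<\liminf m_n/n$.
\end{thm}

\begin{proof}
A cube $Q\in\mC_b^n$ is described by its integer parts $z\in\Z^n$ and a word $y$ of length $n$ over the alphabet $\{0,1\}^b$ of binary digits. Let $P_{b,1},P_{b,2},\dots$ enumerate the finite order Markov measures over this alphabet with uniform initial distribution and positive rational transition probabilities. Put $w(j)=1/(4+4j^2)$, so that $\sum_{j\in\Z}w(j)\le1$. We apply Proposition~\ref{prop:decoder} with
\[
q_b(Q)=\prod_{i=1}^nw(z_i)\cdot\sum_{j\ge1}2^{-j}P_{b,j}(y).
\]

Let $\X$ be as in the statement. Put $c=-\E\log w(\lfloor X_1\rfloor)<\infty$ and $h_b=\lim_nH([X^n]_{2^b})/n$. The process of the first $b$ digits has entropy rate at most $h_b$. Approximating its transition probabilities of a sufficiently high order by positive rational ones, we find $j$ such that its cross-entropy rate with respect to $P_{b,j}$ is at most $h_b+1$. By the ergodic theorem,
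\[
\limsup_{n\to\infty}\frac{-\log q_b(C_b(X^n))}{nb}\le\frac{h_b+c+1}b\quad\text{almost surely}.
\]
By \eqref{eq:grids}, there are arbitrarily large $b$ with $(h_b+c+1)/b+2/\sqrt b<\liminf m_n/n$. For each such $b\ge b_K$, \eqref{eq:decoder} gives $\PP(|X^n-\hat X^n|_n>2^{-\sqrt b})\to0$.
\end{proof}

\section{A converse for stationary processes}\label{sec:stat}

\subsection{Converse in terms of the conditional mean dimension}

\begin{thm}\label{thm:cond}
Let $\X$ be any stationary process with $H(\lfloor X_1\rfloor)<\infty$. If $\liminf m_n/n<\cdim(\X)$, then almost lossless recovery is impossible. If $\X$ is ergodic, then $\cdim(\X)\le\lldr(\X)$, so the strong converse holds for every $R<\cdim(\X)$.
\end{thm}

We deduce this from the following proposition, which is proved afterwards.

\begin{prop}\label{prop:cond}
Let $\X$ be stationary and $\theta<\cdim(\X)$. There are $B\in\N$ and a shift-invariant random variable $Z$ with values in $[0,1]$ such that $\E Z>\theta$ and $\PP(D_{n,B}\ge Z)\to1$.
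\end{prop}

\begin{proof}[{\bf Proof of Theorem \ref{thm:cond}}]
Choose $R$ and $\eta$ with $\liminf m_n/n<R<R+\eta<\cdim(\X)$, and apply the proposition with $\theta=R+\eta$. Then $\liminf_n\PP(D_{n,B}>R+\eta)\ge\PP(Z>R+\eta)>0$, and Corollary~\ref{cor:weak} applies. If $\X$ is ergodic, then $Z$ is constant, so $\lldr(\X)\ge\theta$ for every $\theta<\cdim(\X)$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:cond}}]
Choose $N$ and $g$ such that $\E\,\ld(\kappa_{X_{-\infty}^{-g}},X^N)>p\theta$, where $p=N+g$ and $\kappa=\kappa^{N,g}$. For integers $B_0,M\ge1$ define the Borel function
\[
f(z,x)=\frac1M\left\lfloor M\min\Big\{N,\ \inf_{b\ge B_0}\frac{-\log\kappa_z(C_b(x))}b\Big\}\right\rfloor,
\]
and put $f_t=f(X_{-\infty}^{t-g},X_{t+1}^{t+N})$. By \eqref{eq:dyadic} and monotone convergence we can fix $B_0$ and $M$ with $\E f_0>p\theta$. The function $f$ takes at most $V=MN+1$ values.

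Let $b\ge B_0$ and $Q'\in\mC_b^N$. If $f(z,x)=v$ for some $x\in Q'$, then $\kappa_z(Q')\le2^{-bv}$. By stationarity it follows that, for every $t$ and $v$,
\begin{equation}\label{eq:onestep}
\PP\big(X_{t+1}^{t+N}\in Q',\ f_t=v\ \big|\ X_{-\infty}^{t-g}\big)\le2^{-bv}\quad\text{almost surely}.
\end{equation}

For $n\ge N$ let $W=(f_0,\dots,f_{n-N})$, which takes at most $V^n$ values. Fix a value $w=(v_0,\dots,v_{n-N})$ and a cube $Q\in\mC_b^n$, and let $Q_t$ be the projection of $Q$ to the coordinates $t+1,\dots,t+N$. Some residue class $T\subset\{0,\dots,n-N\}$ modulo $p$ satisfies $\sum_{t\in T}v_t\ge\frac1p\sum_{t=0}^{n-N}v_t$. Put $E_t=\{X_{t+1}^{t+N}\in Q_t,\ f_t=v_t\}$. If $t'\le t-p$, then $t'+N\le t-g$, so $E_{t'}$ is measurable with respect to $X_{-\infty}^{t-g}$. We may thus apply \eqref{eq:onestep} to the elements of $T$ in decreasing order, and obtain
\[
\PP(X^n\in Q,\ W=w)\le\PP\Big(\bigcap_{t\in T}E_t\Big)\le\prod_{t\in T}2^{-bv_t}\le2^{-\frac bp\sum_{t=0}^{n-N}v_t}.
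\]
Now use Lemma~\ref{lem:change}(b) with $\gamma=(2V)^{-n}$. With probability at least $1-2^{-n}$, for all $B\ge B_0$,
\[
D_{n,B}\ge\frac1{np}\sum_{t=0}^{n-N}f_t-\frac{\log(2V)}B.
\]
By the ergodic theorem, the first term on the right converges almost surely to an invariant variable $Z_0\in[0,1]$ with $\E Z_0=\E f_0/p>\theta$. For large $B$, the variable $Z=\max\{0,Z_0-2\log(2V)/B\}$ has the required properties.
\end{proof}

\subsection{Asymptotically nonsingular processes}

\begin{lem}\label{lem:sing}
If $\X$ is stationary and asymptotically nonsingular, then $\cdim(\X)\ge\limsup_n\E D_{n,\infty}$.
\end{lem}

\begin{proof}
Fix $N$ and $g$. Let $\pi$ be the law of $X_{-\infty}^{-g}$, and let $J(dz,dx)=\pi(dz)\kappa_z(dx)$ be the joint law, where $\kappa=\kappa^{N,g}$. The Lebesgue decomposition gives a Borel set $\Gamma$ and a density $h$ with $J(\Gamma^c)=s(g,N)$ and $J|_\Gamma=h\cdot(\pi\otimes\mu_N)$. Write $\Gamma_z=\{x:(z,x)\in\Gamma\}$. By uniqueness of disintegration,
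\[
\kappa_z|_{\Gamma_z}=h(z,\cdot)\,\mu_N\qquad\text{for $\pi$-a.e. }z.
\]
This measure is absolutely continuous with respect to both $\kappa_z$ and $\mu_N$. By \eqref{eq:ac}, $\ld(\kappa_z,x)=\ld(\mu_N,x)$ for $J$-a.e.\ $(z,x)\in\Gamma$. Both dimensions lie in $[0,N]$ almost surely, so
\[
\cdim(\X)\ge\frac1{N+g}\int\ld(\kappa_z,x)\,dJ\ge\frac N{N+g}\big(\E D_{N,\infty}-s(g,N)\big).
\]
Letting $N\to\infty$ gives $\cdim(\X)\ge\limsup_N\E D_{N,\infty}-\sup_Ns(g,N)$ for every $g$.
\end{proof}

The next statement is a Shannon--McMillan theorem for dimension which is uniform over scales.

\begin{thm}\label{thm:smb}
Let $\X$ be stationary and asymptotically nonsingular. Then $D_{n,\infty}$ converges in $L^1$ to a shift-invariant random variable $\Delta$, and
\begin{equation}\label{eq:uniform}
\lim_{B\to\infty}\limsup_{n\to\infty}\E|D_{n,B}-\Delta|=0.
\end{equation}
Moreover, $\E\Delta=\mlaldim(\X)=\cdim(\X)$ and $\uldr(\X)=\esssup\Delta$.
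\end{thm}

\begin{proof}
Put $c=\cdim(\X)$. For $\eps>0$, let $B_\eps$ and $Z_\eps$ be given by Proposition~\ref{prop:cond} with $\theta=c-\eps$. For $B_\eps\le B\le\infty$ we have $\E(Z_\eps-D_{n,B})^+\to0$, and
\[
\E|D_{n,B}-Z_\eps|=\E D_{n,B}-\E Z_\eps+2\E(Z_\eps-D_{n,B})^+\le\E D_{n,\infty}-c+\eps+o(1).
\]
By Lemma~\ref{lem:sing}, it follows that
\begin{equation}\label{eq:cauchy}
\limsup_{n\to\infty}\E|D_{n,B}-Z_\eps|\le\eps\qquad(B_\eps\le B\le\infty).
\end{equation}
The case $B=\infty$ shows that $(D_{n,\infty})$ is Cauchy in $L^1$, and that its limit satisfies $\E|\Delta-Z_\eps|\le\eps$. Hence $\Delta$ is invariant and $\E\Delta\ge c$. Lemma~\ref{lem:sing} gives $\E\Delta=\lim_n\E D_{n,\infty}\le c$. Also, \eqref{eq:cauchy} now implies \eqref{eq:uniform}.

Since $D_{n,B}\le D_{n,\infty}$, we have $\uldr(\X)\le\esssup\Delta$. Conversely, suppose that $\PP(\Delta>\theta+\eta)=\gamma>0$ for some $\eta>0$. For large $B$, \eqref{eq:uniform} and Markov's inequality give $\liminf_n\PP(D_{n,B}>\theta)\ge\gamma/2$. Thus $\uldr(\X)\ge\theta$.
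\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
By Theorem~\ref{thm:smb}, $d=\cdim(\X)$, so (i) follows from Theorem~\ref{thm:cond}. If $\X$ is ergodic, then $\Delta=d$ almost surely. The same two theorems give $d\le\lldr(\X)\le\uldr(\X)=d$ and the strong converse. Since $D_{n,\infty}\to d$ in probability, exact recovery follows from \eqref{eq:exact}. This proves (ii). Part (iii) is Lemma~\ref{lem:reg}.
\end{proof}

\section{The threshold for Gaussian processes}\label{sec:gauss}

We use Szeg\H{o}'s theorem in the form proved by Tyrtyshnikov and Zamarashkin \cite{TZ}. It states that the empirical eigenvalue distributions of the Toeplitz matrices generated by a finite measure on $[0,1)$ converge weakly to the distribution, under Lebesgue measure, of the density $\varphi$ of its absolutely continuous part.

\begin{proof}[{\bf Proof of Theorem \ref{thm:gauss}}]
Put $w=\Leb\{\varphi>0\}$. For $0<\tau\le1$, let $V\subset\R^n$ be the span of the eigenvectors of the covariance matrix of $X^n$ with eigenvalues greater than $\tau$, and let $k=k_n(\tau)=\dim V$. By the theorem just quoted,
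\begin{equation}\label{eq:szego}
\Leb\{\varphi>\tau\}\le\liminf_{n\to\infty}\frac{k_n(\tau)}n\le\limsup_{n\to\infty}\frac{k_n(\tau)}n\le\Leb\{\varphi\ge\tau\}\le w.
\end{equation}

The orthogonal projection of $X^n$ to $V$ has density at most $(2\pi\tau)^{-k/2}$. A cube $Q\in\mC_b^n$ projects into a ball of radius $2^{-b}\sqrt n$, so \eqref{eq:vol} gives $\mu_n(Q)\le(e/\tau)^{n/2}2^{-bk}$. Therefore
\[
D_{n,B}\ge\frac{k_n(\tau)}n-\frac{\log(e/\tau)}{2B}.
\]
By \eqref{eq:szego}, $\lldr(\X)\ge\Leb\{\varphi>\tau\}$. Letting $\tau\to0$ gives $\lldr(\X)\ge w$.

For the upper bound, fix $B$, $\eta>0$ and $\gamma\in(0,1)$. Choose $M\ge1$ with $M^2\ge\Var(X_1)/\gamma$, then $b\ge B$ with $\log(90M)/b<\eta$, and put $\tau=\gamma4^{-b-1}$. By Markov's inequality, with probability at least $1-2\gamma$ the components of $X^n-\E X^n$ in $V$ and $V^\perp$ have norms at most $M\sqrt n$ and $2^{-b-1}\sqrt n$, respectively. The ball of radius $M\sqrt n$ in $V$ is covered by at most $(5M2^b)^k$ balls of radius $2^{-b-1}\sqrt n$. On this event $X^n$ therefore lies in one of at most $(5M2^b)^k$ fixed balls of radius $2^{-b}\sqrt n$. By \eqref{eq:nine}, $C_b(X^n)$ then belongs to a fixed family of at most $(45M)^n2^{bk}$ cubes. By \eqref{eq:count},
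\[
\PP\Big(D_{n,B}>\frac{k_n(\tau)}n+\frac{\log(90M)}b\Big)\le2\gamma+2^{-n}.
\]
Together with \eqref{eq:szego}, this gives $\limsup_n\PP(D_{n,B}>w+\eta)\le2\gamma$. As $\gamma$, $\eta$ and $B$ are arbitrary, $\uldr(\X)\le w$.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:reg}, \ref{lem:ans} and \ref{lem:adm}}\label{app:aux}

\begin{proof}[{\bf Proof of Lemma \ref{lem:reg}}]
Fix $n$ and put
\[
J_b=-\frac1b\log\frac{\mu_n(C_b(X^n))}{\mu_n(C_0(X^n))}\ge0.
\]
Lemma~\ref{lem:change}(a) with $q(C_b(x))=2^{-bn}\mu_n(C_0(x))$ gives $\PP(J_b>n+t)\le2^{-bt}\le2^{-t}$ for $t>0$ and $b\ge1$. Hence $(J_b)$ is uniformly integrable. By regularity and \eqref{eq:dyadic}, $J_b\to nD_{n,\infty}$ almost surely. Since $b\,\E J_b=H([X^n]_{2^b})-H(\lfloor X^n\rfloor)$, we get $H([X^n]_{2^b})/(nb)\to\E D_{n,\infty}$. Use \eqref{eq:grids} and let $n\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:ans}}]
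The singular part is carried by a null set of the product measure, so $s(g,N)\le\beta(g+1)$. If $\psi^*(g+1)<\infty$, the joint law is at most $\psi^*(g+1)$ times the product law on rectangles, hence on all Borel sets, and $s(g,N)=0$. Finite mutual information also forces $s(g,N)=0$.

In case (c), the joint law has a density $h(z,x)$ with respect to $\pi\otimes\lambda_N$, where $\pi$ is the law of the past. Then $\mu_N$ has density $\bar h(x)=\int h(z,x)\,d\pi(z)$ with respect to $\lambda_N$, and $h=0$ almost everywhere on $\{\bar h=0\}$. So the joint law has density $h/\bar h$ with respect to $\pi\otimes\mu_N$, and again $s(g,N)=0$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:adm}}]
By \cite[Theorem 4.4.5]{Vershynin}, $\PP(\|A_n\|>K\sqrt n)\le2e^{-n}$ for a suitable $K$. Let the density of the entries be bounded by $c$, and let $\|u\|_2=1$. The coordinates of $A_nu$ are independent, and by \cite[Theorem 1.2]{RV} each has a density bounded by $\sqrt2\,c$. (In the Gaussian case they are simply $N(0,1)$.) Therefore
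\[
\PP(\|A_nu\|_2\le t\sqrt n)\le e^{n/2}\,\E\exp\Big(-\frac{\|A_nu\|_2^2}{2t^2}\Big)\le e^{n/2}\big(2\sqrt\pi\,c\,t\big)^{m_n}.
\]
After enlarging $K$, this gives \eqref{eq:spread}.
\end{proof}

\section{Examples}\label{app:ex}

Each example is defined through the binary digits of $X_t\in[0,1]$. Given integers $0=a_0<a_1<\cdots$, the digits in positions $a_{i-1}+1,\dots,a_i$ form the $i$-th \textit{band}, and $i(j)$ denotes the band containing position $j$. In all the examples the digits of $X_t$ are almost surely not eventually equal to $1$, so the first $b$ digits of $X_1,\dots,X_n$ specify $C_b(X^n)$.

Suppose that the bands $i\ge n$ of $X_1,\dots,X_n$ consist of independent fair digits, independent also of the earlier bands. Then $\mu_n$ has a density bounded by $2^{na_{n-1}}$. If this holds for all $n$, then $\mlaldim(\X)=\umid(\X)=1$ by \eqref{eq:ac} and Lemma~\ref{lem:reg}.

\subsection{Proof of Theorem \ref{thm:examples}(a)}

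Identify the field $\mathbb F_{2^i}$ with $\{0,1\}^i$. For $t\in\Z$ and $i\ge1$, let $x_{t,i},u_{t,i},v_{t,i}$ be uniform in $\mathbb F_{2^i}$, all independent. They define a point and a line through it:
\[
P_{t,i}=(x_{t,i},\,u_{t,i}x_{t,i}+v_{t,i}),\qquad L_{t,i}=(u_{t,i},v_{t,i}).
\]
Each of these is uniform on $\mathbb F_{2^i}^2$. Let $a_i=2i(i+1)$, and let the $4i$ digits in band $i$ of $X_t$ be $(P_{t,i},L_{t-i,i})$. This defines a factor of an i.i.d.\ process. For $i\ge n$, the points and lines in band $i$ of $X^n$ come from distinct triples, so $\mu_n$ has a bounded density.

\textit{Mixing.} Fix one triple, drop the indices, and let $q=2^i$. Let $h:\mathbb F_q^2\to\R$ have mean zero, and put $\bar h(x)=q^{-1}\sum_yh(x,y)$. For $x\ne x'$ the pair $(ux+v,ux'+v)$ is uniform on $\mathbb F_q^2$. Since $\sum_x\bar h(x)=0$,
\[
\E\big(\E[h(P)\mid L]\big)^2=\frac1q\E h(P)^2+\frac1{q^2}\sum_{x\ne x'}\bar h(x)\bar h(x')\le\frac1q\E h(P)^2.
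\]
So the maximal correlation of $P$ and $L$ is at most $2^{-i/2}$.

Let $k\ge1$. The triple with index $(t,i)$ contributes to both $X_{-\infty}^0$ and $X_k^\infty$ only when $k-i\le t\le0$. In that case $i\ge k$, and it contributes only its point to the former and only its line to the latter. The Cs\'aki--Fischer theorem \cite[Section 5]{Bradley} states that if the $\sigma$-fields $\mathcal A_j\vee\mathcal B_j$ are independent, then the maximal correlation of $\bigvee_j\mathcal A_j$ and $\bigvee_j\mathcal B_j$ is the supremum of those of the pairs $(\mathcal A_j,\mathcal B_j)$. Hence $\rho(k)\le2^{-k/2}$.

\textit{The threshold.} Conditionally on $X_{-\infty}^0$, the point $P_{1,i}$ is uniform on $2^{2i}$ values, and $L_{1-i,i}$ is uniform on the $2^i$ non-vertical lines through the known point $P_{1-i,i}$. All these variables are conditionally independent. So the conditional measure of $C_{a_i}(X_1)$ is $2^{-3a_i/4}$. Since $a_{i+1}/a_i\to1$, the conditional local dimension is $3/4$, and Theorem~\ref{thm:cond} gives $\lldr(\X)\ge3/4$.

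On the other hand, $C_{a_i}(X^n)$ is determined by the triples with indices $(t,j)$, where $j\le i$ and $1-i\le t\le n$. It therefore takes at most $2^{3a_i(n+i)/4}$ values. Applying \eqref{eq:count} with $i$ large and fixed gives $\uldr(\X)\le3/4$. \qed

\subsection{Proof of Theorem \ref{thm:examples}(b) and (c)}

Let $a_i=i!$ for $i\ge1$, and let $\mathcal I\subset\{2,3,\dots\}$. For $t\in\Z$ and $i\ge1$, take uniform words $U_{t,i}\in\{0,1\}^{a_i-a_{i-1}}$ and \textit{marks} $\xi_{t,i}\in\{0,1\}$, all independent. Here $\PP(\xi_{t,i}=1)=i^{-5}$ for $i\in\mathcal I$, and $\xi_{t,i}=0$ for $i\notin\mathcal I$. Call band $i$ \textit{frozen} at time $t$ if $\xi_{s,i}=1$ for some $s\in(t-i^4,t]$. This has probability at most $1/i$.

Let band $i$ of $X_t$ be $U_{t-ji,i}$, where $j\ge0$ is the least integer such that band $i$ is not frozen at time $t-ji$. Such a $j$ exists almost surely, because freezing at the times $t,t-i^4,t-2i^4,\dots$ is independent. Thus a frozen band repeats its value from time $t-i$, while a band which is not frozen is drawn afresh. The process $\X$ is a factor of an i.i.d.\ process, and different bands are independent.

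For $i\ge n$, the times $1,\dots,n$ are distinct modulo $i$. Hence band $i$ of $X^n$ consists of independent fair digits, even conditionally on the marks. In particular $\mu_n$ has a bounded density.

Put $N_i=n$ for $i\ge n$. For $i<n$, let $N_i$ be the number of times $t\in[1,n]$ at which band $i$ is not frozen. Counting the independent fair digits, we get for every $Q\in\mC_b^n$
\begin{equation}\label{eq:fresh}
\PP(X^n\in Q\mid\xi)\le2^{-\sum_{j\le b}N_{i(j)}}.
\end{equation}
It follows that $nb\ge H([X^n]_{2^b})\ge n\sum_{j\le b}(1-1/i(j))$. Since $i(j)\to\infty$, we have $\idimr(\X)=1$.

\textit{Block lengths at which the dimension is small.} Let $J_n=\N\cap[n^{1/3},n^{1/2}]$, and suppose that $n\ge\max\{8,B^3\}$ and $J_n\subset\mathcal I$. For $i\in J_n$, let $E_i$ be the event that $\xi_{s,i}=1$ for some $s\in(n-i^4,1]$. This interval contains at least $i^4/2$ integers, so
\[
\PP\Big(\bigcap_{i\in J_n}E_i^c\Big)\le\exp\Big(-\sum_{i\in J_n}\frac1{2i}\Big)=O(n^{-1/12}).
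\]
On $E_i$, band $i$ is frozen throughout $[1,n]$, so it is $i$-periodic there. Then $C_{a_i}(X^n)$ belongs to a fixed family of at most $2^{na_{i-1}+ia_i}$ cubes. Apply \eqref{eq:count} with $b=a_i\ge B$ for each $i\in J_n$. Since $1/i+i/n+1/a_i\le3n^{-1/3}$,
\begin{equation}\label{eq:small}
\PP\big(D_{n,B}>3n^{-1/3}\big)\le O(n^{-1/12})+\sqrt n\,2^{-n}.
\end{equation}
For $\mathcal I=\{2,3,\dots\}$ this gives $\uldr(\X)=0$, which proves (b).

\textit{Oscillation.} For (c), choose $8\le n_1<n_1'<n_2<n_2'<\cdots$ inductively, and put $\mathcal I=\bigcup_kJ_{n_k}$. Let $G_k$ be the event that every band $i\in J_{n_1}\cup\dots\cup J_{n_k}$ is frozen at no more than $2n_k'/i$ of the times in $[1,n_k']$. Given $n_1,\dots,n_k$, the ergodic theorem lets us choose $n_k'$ with $\PP(G_k)\ge1-1/k$. Then take $n_{k+1}\ge(n_k')^3$.

By \eqref{eq:small} along $(n_k)$, we have $\lldr(\X)=0$. Now let $n=n_k'$. Every band lies outside $\mathcal I$, or has $i\ge n$, or is controlled by $G_k$. So on $G_k$ we have $N_i\ge n(1-2/i)$ for all $i$, and \eqref{eq:fresh} gives
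\[
\PP(\{X^n\in Q\}\cap G_k)\le2^{-n\sum_{j\le b}(1-2/i(j))}\qquad(Q\in\mC_b^n).
\]
Apply Lemma~\ref{lem:change}(b) with $W=\mathbf 1_{G_k}$ and $\gamma=2^{-n}$. With probability at least $1-1/k-2^{1-n}$,
\[
D_{n,B}\ge\inf_{b\ge B}\frac1b\sum_{j\le b}\Big(1-\frac2{i(j)}\Big)-\frac1B.
\]
The right-hand side does not depend on $k$ and tends to $1$ as $B\to\infty$. Hence $\uldr(\X)=1$. \qed

\subsection{Regularity is needed in Theorem \ref{thm:main}(iii)}

\begin{example}
Let $a_i=i!$ for $i\ge1$, and let $\X$ be i.i.d.\ with independent bands. Let band $i$ be identically zero with probability $p_i=1/\log(i+2)$, and uniform otherwise. Then $H([X_1]_{2^b})\ge\sum_{j\le b}(1-p_{i(j)})$, so $\umid(\X)=\idimr(\X)=1$.

For fixed $n$ we have $\sum_ip_i^n=\infty$. Almost surely, therefore, there are infinitely many $i$ for which band $i$ vanishes in all of $X_1,\dots,X_n$. For these $i$, by \eqref{eq:dyadic},
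\[
-\log\mu_n(C_{a_i}(X^n))\le-\log\mu_n(C_{a_{i-1}}(X^n))-n\log p_i=o(a_i).
\]
Thus $D_{n,\infty}=0$ almost surely, and by Theorem~\ref{thm:main} the threshold is $0$. So without regularity the mean information dimension is not a lower bound for compressed sensing, even for bounded i.i.d.\ sources.
\end{example}

\end{document}
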